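\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}{\mathbin{\lrcorner}}
\newcommand{\step}[2]{\smallskip\noindent\emph{Step #1 (#2):}}

\begin{document}
\title{\scshape Hodge type systems on rough domains and the sharp regularity of the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the system
\[
\delta(Ad\omega)+B^{T}d\delta(B\omega)=\lambda B\omega+f\quad\text{in }\Omega,
\]
with tangential or normal boundary conditions, without assuming that the coefficients are continuous or that the boundary has a normal. For any given $1<p<\infty$, the $L^p$ estimates hold if $\Omega$ is sufficiently Reifenberg flat and $A,B$ have small mean oscillation in all but one direction. For $p$ near $2$ they hold for bounded measurable coefficients, on a class of domains containing all weakly Lipschitz and all sufficiently flat ones. We also identify the boundary regularity needed for higher estimates. It is $C^{r+3,\gamma}$ for solutions in $C^{r+2,\gamma}$ and, when $(r+2)p>n$, it is $W^{r+3-1/p,p}$ for solutions in $W^{r+2,p}$.
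\end{abstract}

\section{Introduction}
The boundary conditions of Hodge theory make sense on any open set, since they only express that $d$ or $\delta$ commutes with extension by zero. Regularity for the corresponding systems, however, is usually obtained by flattening the boundary and freezing the coefficients. We are concerned with the following two problems for a $k$-form $\omega$ on $\Omega\subset\R^n$:
\begin{equation}\label{PT}
\left\{\begin{gathered}
\delta(Ad\omega)+B^Td\delta(B\omega)=\lambda B\omega+f\ \text{ in }\Omega,\\
\nu\wedge\omega=0,\quad \nu\wedge\delta(B\omega)=0\ \text{ on }\partial\Omega,
\end{gathered}\right.\tag{$P_T$}
\end{equation}
\begin{equation}\label{PN}
\left\{\begin{gathered}
\delta(Ad\omega)+B^Td\delta(B\omega)=\lambda B\omega+f\ \text{ in }\Omega,\\
\nu\ip B\omega=0,\quad \nu\ip Ad\omega=0\ \text{ on }\partial\Omega.
\end{gathered}\right.\tag{$P_N$}
\end{equation}
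The case $A=B=\mathbf I$ goes back to Morrey \cite{Mor}, and the general case was treated by Sil \cite{Sil}. The main theorems of \cite{Sil} assume that $\partial\Omega$ and $B$ are $C^{r+2}$ and $A$ is $C^{r+1}$, or the H\"older analogues. They assert unique solvability in $W^{r+2,p}$, respectively $C^{r+2,\gamma}$, for $\lambda$ outside a discrete set.

\paragraph*{} Since then, Sengupta and Sil \cite{SS} have obtained Morrey-Lorentz estimates for regular coefficients. Kumar and Sil \cite{KS} proved BMO estimates for Hodge-Maxwell systems on $C^2$ domains, with coefficients that are small multipliers of BMO. Lee, Ok and Pyo \cite{LOP} proved local estimates for nonlinear equations with small BMO coefficients. For the Hodge Laplacian, Balci, Sil and Surnachev \cite{BSS} treat variable exponents on $C^{1,1}$ manifolds, and layer potentials reach certain non-smooth domains of finite perimeter \cite{MMMT}. More is known for vector fields: see \cite{KarSini} for $p$ near $2$, \cite{Alb} for H\"older coefficients and \cite{CS} for domains of Sobolev class. Closest to our first result is the work of Chen and Li \cite{CL}, who obtained $W^{1,p}$ estimates for a Maxwell type system with small BMO coefficients on Reifenberg domains.

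\paragraph*{} Our first main result, Theorem \ref{main1}, gives the spectral and $L^p$ theory of \eqref{PT} and \eqref{PN}, in all dimensions and for all $1\le k\le n-1$, under the hypotheses familiar from the Dirichlet problem in divergence form \cite{BW,DK}. The boundary is only Reifenberg flat and may be fractal. The coefficients may be merely measurable in one direction, which can vary with the point and the scale. In \eqref{PT}, a matrix $A$ with small mean oscillation only needs to satisfy the Legendre-Hadamard condition. Solutions need not be in $W^{1,2}$ in this setting, so the estimate concerns the quantities that appear in the equation:
\[
\|\omega\|_p+\|d\omega\|_p+\|\delta(B\omega)\|_p+\|\delta(Ad\omega)\|_p+\|d\delta(B\omega)\|_p\le c\|f\|_p .
\]
For $p$ near $2$ no smallness is needed, either of the coefficients or of the boundary.

\paragraph*{} Our second main result, Theorem \ref{main2}, concerns higher regularity. Under hypotheses weaker than those of \cite{Sil}, the forms $\omega$, $d\omega$ and $\delta(B\omega)$ have $r+1$ derivatives. Whether $\omega$ has one more depends on the boundary. Under the hypotheses of \cite{Sil},
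\begin{align*}
\omega\in C^{r+2,\gamma}\text{ for all data}&\iff\partial\Omega\in C^{r+3,\gamma},\\
\omega\in W^{r+2,p}\text{ for all data}&\iff\partial\Omega\in W^{r+3-1/p,p}\qquad\text{if }(r+2)p>n.
\end{align*}
The implications from left to right hold for every $p$. In particular, the boundary regularity stated in \cite{Sil} is not sufficient, even for $A=B=\mathbf I$. This is consistent with \cite{BSS}, where $C^{r+2,1}$ is assumed for the $W^{r+2,p}$ estimate. For $(r+2)p\le n$ our necessary and sufficient conditions do not meet; see Remark \ref{rem2}.

\paragraph*{} The main tool is a homotopy formula for $d$ which preserves the boundary condition, gains a full derivative and is uniform over all scales. It replaces both boundary charts and the Gaffney inequality. Such formulas are known on Lipschitz domains \cite{IL,MMM,CM}. Ours only needs a Lipschitz homotopy pushing $\Omega$ into itself, and it is estimated in the way Acosta, Dur\'an and Muschietti \cite{ADM} treat the divergence on John domains. The comparison with half-spaces follows \cite{BW,DK}, and the real variable argument is that of \cite{CP,Shen}. The recovery of normal derivatives from the equations is classical, see \cite{Web}.

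\section{Notations}
Throughout, $n\ge2$ and $\Omega\subset\R^n$ is open and bounded. For exterior algebra we follow \cite{CDK}.
\begin{itemize}
\item We put $\rho(x)=\operatorname{dist}(x,\R^n\setminus\Omega)$. Balls are denoted by $D=D_r(x)$, with $D_r=D_r(0)$, and $tD$ is the concentric dilate of $D$. We write
\[
(u,v)=\int\langle u;v\rangle,\qquad [u]_{q,D}=\Big(|D|^{-1}\int_D|u|^q\Big)^{1/q},\qquad [u]_D=[u]_{2,D}.
\]
Forms on $\Omega$ are extended by zero, and $\mathcal M$ is the uncentred maximal operator.
\item We have $d=\sum e_i\wedge\partial_i$ and $\delta=\sum e_i\ip\partial_i$, so that
\begin{equation}\label{cartan}
\partial_iu=d(e_i\ip u)+e_i\ip du=\delta(e_i\wedge u)+e_i\wedge\delta u .
\end{equation}
For an open set $U$, $E(U)$ is the closure of $dC_c^\infty(U)$ in $L^2$.
\item $W^{d,p}$ is the space of $u\in L^p(\Omega)$ with $du\in L^p(\Omega)$. The subspace $W_T^{d,p}$ consists of those $u$ for which $d$ commutes with extension by zero to $\R^n$. The spaces $W^{\delta,p}$ and $W^{\delta,p}_N$ are defined in the same way with $\delta$. On Lipschitz domains the subscripts mean $\nu\wedge u=0$ and $\nu\ip u=0$. We set
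\[
(\W_d^p,\W^p_\delta)=\begin{cases}(W_T^{d,p},W^{\delta,p})&\text{in the \emph{tangential case}},\\ (W^{d,p},W^{\delta,p}_N)&\text{in the \emph{normal case}}.\end{cases}
\]
Note that $d\W_d^p\subset\W_d^p$ and $\delta\W_\delta^p\subset\W_\delta^p$.
\end{itemize}
We fix $0<\kappa\le1$. All matrix fields $M$ acting on forms are measurable with $|M|\le1/\kappa$. They need not be symmetric.

\begin{definition}
$M$ is \textbf{Legendre} if $\langle M\xi;\xi\rangle\ge\kappa|\xi|^2$ a.e.\ for all $\xi$. It is \textbf{Legendre-Hadamard} if this holds for all $\xi=a\wedge b$ with $a\in\Lambda^1$. It is \textbf{locally coercive} if $(Md\phi,d\phi)\ge\frac\kappa2\|d\phi\|_2^2$ for all $\phi\in C_c^\infty(\Omega)$ whose support has diameter below some fixed positive number.
\end{definition}

\begin{definition}
$\Omega$ is \textbf{collared}, with constant $L\geq1$, if for some $t_0>0$ there is an $L$-Lipschitz map $\Phi:\Omega\times[0,t_0]\to\Omega$ with
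\[
\Phi(x,0)=x\qquad\text{and}\qquad\rho(\Phi(x,t))\ge t .
\]
$\Omega$ is \textbf{$(\eps,r_0)$-Reifenberg flat} if for each $D=D_r(x)$ with $x\in\partial\Omega$ and $r\le r_0$ there is a unit vector $e$ such that
\begin{equation}\label{flat}
D\cap\{(y-x)\cdot e>\eps r\}\subset\Omega\cap D\subset\{(y-x)\cdot e>-\eps r\}.
\end{equation}
\end{definition}
Weakly Lipschitz domains are collared. So are Reifenberg flat domains with $\eps\le\eps(n)$, and then $L=L(n)$. Both facts are proved in the appendix.

\begin{definition}
Each of the following two conditions requires that, for some $r_0>0$, $\Omega$ is $(\eps,r_0)$-Reifenberg flat and $M$ has the stated property.
\begin{itemize}
\item[$(L_\eps)$] $M$ is Legendre. For each ball $D$ of radius at most $r_0$ which lies in $\Omega$ or is centred on $\partial\Omega$, there are a unit vector $e$, satisfying \eqref{flat} in the second case, and a Legendre field $\bar M(y\cdot e)$ on $\R^n$ with
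\begin{equation}\label{osc}
\int_{\Omega\cap D}|M-\bar M|\le\eps|D| .
\end{equation}
\item[$(LH_\eps)$] $M$ extends to a Legendre-Hadamard field on $\R^n$ whose mean oscillation is at most $\eps$ on each ball of radius at most $r_0$.
\end{itemize}
\end{definition}
Under $(LH_\eps)$, \eqref{osc} holds with a constant Legendre-Hadamard matrix $\bar M$. On a $C^1$ domain, Legendre fields in VMO satisfy $(L_\eps)$ for every $\eps$, and Legendre-Hadamard fields in $C(\overline\Omega)$ satisfy $(LH_\eps)$ for every $\eps$.

\section{Boundary estimates}
In this section we prove $L^p$ estimates for closed forms $u\in W_T^{d,2}$ with $\delta(Mu-F)=0$. Everything else will be reduced to this problem.

\subsection{Preliminary lemmas}
\begin{lemma}[homotopy formula]\label{hom}
Let $\Omega$ be collared. There is $C_0=C_0(n,L)$ such that for all small $\tau>0$ there are integral operators $R_\tau,S_\tau$ on forms with the following properties. Their kernels are bounded by $C_0|x-y|^{1-n}$ and $C_0\tau^{-n}$ respectively, and vanish for $|x-y|>C_0\tau$. For $1<p<\infty$ and $u\in L^p(\Omega)$:
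\begin{itemize}
\item[(a)] $S_\tau u\in C_c^\infty(\Omega)$ vanishes where $\rho<\tau/2$, and $S_\tau u\to u$ in $L^p$ as $\tau\to0$;
\item[(b)] $R_\tau u\in W_0^{1,p}(\Omega)$ and $\tau^{-1}\|R_\tau u\|_p+\|\nabla R_\tau u\|_p\le c(n,L,p)\|u\|_p$;
\item[(c)] $u=dR_\tau u+R_\tau du+S_\tau u$ if $u\in W_T^{d,p}$.
\end{itemize}
\end{lemma}
\begin{proof}
\step{1}{Construction} If $s=(L+2)t-\rho(x)>0$, then
\[
\rho(\Phi(x,s))\ge\max\{s,\rho(x)-Ls\}\ge t .
\]
Replacing $\Phi(x,t)$ by $\Phi(x,s_+)$ and changing $L$ and $t_0$, we may thus assume that $\Phi(x,t)=x$ when $\rho(x)\ge Lt$. We may also assume that $\Phi$ is Lipschitz on $\R^n\times[0,t_0]$ with $\Phi(\cdot,0)$ the identity. Fix $\theta\in C_c^\infty(D_{1/2})$ with integral $1$ and put $\Phi_z(x,t)=\Phi(x,t)+tz$. For $\phi\in C_c^\infty(\R^n)$ let
\[
K\phi=-\int\theta(z)\int_0^\tau\partial_t\ip\Phi_z^*\phi\,dt\,dz,\qquad K_0\phi=\int\theta(z)\,\Phi_z(\cdot,\tau)^*\phi\,dz .
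\]
The usual homotopy formula, which extends to Lipschitz maps by mollification, gives $\phi=dK\phi+Kd\phi+K_0\phi$ in $\R^n$. In particular $K\phi$ and $dK\phi$ are bounded. Substituting $y=\Phi_z(x,t)$ we find, for $x\in\Omega$,
\[
K\phi(x)=\int_0^\tau\!\!\int k_t(x,y)\phi(y)\,dy\,dt,\qquad K_0\phi(x)=\int s_\tau(x,y)\phi(y)\,dy .
\]
The kernels $k_t,s_t$ are smooth in $y$, with $y$-derivatives of order $j$ bounded by $c_jt^{-n-j}$. They vanish unless $|x-y|\le(L+1)t$ and $\rho(y)\ge t/2$. If $\rho(y)>(2L+1)t$, only points with $\rho(x)>Lt$ matter. Then $k_t$ is the convolution kernel $t^{-n}k((y-x)/t)$ for a fixed $k\in C_c^\infty(D_{1/2})$, and $s_t=t^{-n}\theta((y-x)/t)\mathbf I$.

If $g\in W_N^{\delta,p}$, then $(g,dK\phi)=-(\delta g,K\phi)$, as one sees by mollifying $K\phi$. Hence the transposed operators satisfy $g=-\delta K^*g-K^*\delta g+K_0^*g$. We take for $R_\tau$ and $S_\tau$ the Hodge conjugates of $K^*$ and $K_0^*$, with the signs that turn this identity into (c).

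\step{2}{Estimates} The kernel bounds follow from Step 1. So does (a), by dominated convergence, since $|K_0^*g|\le c\mathcal Mg$. Let $K^*_a$ be $K^*$ with the $t$-integral restricted to $(a,\tau)$. Then $K_a^*g\in C_c^\infty(\Omega)$, $\|K^*g-K_a^*g\|_p\le ca\|g\|_p$ and $\|K^*g\|_p\le c\tau\|g\|_p$.

In $\nabla K_a^*g(y)$ only the values $t\le2\rho(y)$ contribute. Those with $t\ge\rho(y)/(2L+1)$ contribute at most $c\mathcal Mg(y)$. The rest has the form $\int_a^b(\psi_t*g)(y)\,dt/t$, where $\psi_t=t^{-n}\psi(\cdot/t)$ and $\psi\in C_c^\infty(D_{1/2})$ has mean zero. Up to $c\mathcal Mg(y)$, this is bounded by twice the maximal truncated singular integral of $g$ with the homogeneous Calder\'on-Zygmund kernel $\int_0^\infty\psi_t\,dt/t$. Thus $\|\nabla K_a^*g\|_p\le c\|g\|_p$ uniformly in $a$, and (b) follows as $a\to0$.
\end{proof}

Applying (c) to $u$ and to $du$ gives $dS_\tau u=S_\tau du$. Hence $C_c^\infty(\Omega)$ is dense in $W_T^{d,p}$, and by Hodge duality in $W^{\delta,p}_N$. Consequently $(du,v)=-(u,\delta v)$ for $u\in\W_d^p$ and $v\in\W_\delta^{p'}$. Transposing (c) with the help of (b), we also get
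\begin{equation}\label{transp}
v=-\delta R_\tau^*v-R_\tau^*\delta v+S_\tau^*v\qquad\text{for }v\in W^{\delta,p}.
\end{equation}

\begin{lemma}[local potentials]\label{pot}
Let $\Omega$ be collared. There is $\Lambda=\Lambda(n,L)$ with the following property. Let $D$ be a ball of small radius $r$ and let $1<q<\infty$. Let $u\in L^q(\Lambda D)$ be a closed form of positive degree that vanishes outside $\Omega$. Then there is $\alpha\in W_0^{1,q}(\Omega)$, given by a formula independent of $q$, with $d\alpha=u$ in $D$ and
\[
r^{-1}\|\alpha\|_q+\|\nabla\alpha\|_q\le c(n,L,q)\|u\|_{L^q(\Lambda D)}.
\]
\end{lemma}
\begin{proof}
If $2D\subset\Omega$, we cut off the potential given by the Poincar\'e operator of $2D$, which maps $L^q$ to $W^{1,q}$ \cite{IL}. Otherwise $\rho<3r$ on $D$. Take $\tau=6r$, $\Lambda=4+12C_0$ and a cut-off $\zeta\in C_c^\infty(\Lambda D)$ equal to $1$ on $\frac\Lambda2D$. Both $S_\tau(\zeta u)$ and $R_\tau(d\zeta\wedge u)$ vanish on $D$, so $\alpha=R_\tau(\zeta u)$ works.
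\end{proof}

\begin{lemma}[G\aa rding inequality]\label{gar}
If $\eps\le\eps(n,\kappa)$, then $(LH_\eps)$ implies local coercivity. If $\Omega$ is collared and $M$ is locally coercive, then
\[
(Mdu,du)\ge\tfrac\kappa4\|du\|_2^2-c\|u\|_2^2\qquad\text{for }u\in W_T^{d,2}.
\]
\end{lemma}
\begin{proof}
Let $w=d\phi$, with $\phi$ supported in a cube of diameter at most $r_0$. Extending $M$ from this cube by even reflections, we may assume $\|M\|_{BMO(\R^n)}\le c\eps$. On the compact set of Legendre-Hadamard matrices of norm at most $1/\kappa$, choose finitely many smooth $\chi_j$ with $\sum\chi_j^2=1$, each supported within distance $\kappa/4$ of a matrix $M_j$ of this set. The functions $a_j=\chi_j(M)$ satisfy $\|a_j\|_{BMO}\le c\eps$.

Let $\Pi$ be the Fourier multiplier with symbol $|\xi|^{-2}\xi\wedge(\xi\ip\cdot)$. As $\Pi w=w$, the commutator theorem of \cite{CRW} gives
\[
\|a_jw-\Pi(a_jw)\|_2\le c\|a_j\|_{BMO}\|w\|_2\le c\eps\|w\|_2 .
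\]
By Plancherel's theorem, $(M_j\Pi g,\Pi g)\ge\kappa\|\Pi g\|_2^2$ for all $g\in L^2$. Therefore
\[
(Mw,w)\ge\sum_j(M_ja_jw,a_jw)-\tfrac\kappa4\|w\|_2^2\ge(\tfrac{3\kappa}4-c\eps)\|w\|_2^2 .
\]
For the second claim, apply local coercivity to $\zeta_ju$, where $\sum\zeta_j^2=1$ on $\overline\Omega$ and the $\zeta_j$ are smooth with small supports.
\end{proof}

The next lemma is a version of the real variable arguments of \cite{CP,Shen}.
\begin{lemma}\label{real}
Given $2<p_0<q<\infty$ and $C_1,\Lambda_1\ge1$, there is $\eta>0$ with the following property. Let $2<p\le p_0$, $u\in L^2(\R^n)$ and $F\in L^p(\R^n)$. Suppose that on each ball $D$ of radius at most $r_1$ we can write $u=u_1+u_2$ with
\[
[u_1]_D\le\eta[u]_{\Lambda_1D}+C_1[F]_{\Lambda_1D},\qquad [u_2]_{q,D}\le C_1\big([u]_{\Lambda_1D}+[F]_{\Lambda_1D}\big).
\]
Then $\|u\|_p\le c(\|F\|_p+\|u\|_2)$.
\end{lemma}
\begin{proof}
Let $O_t=\{\mathcal M|u|^2>t\}$ and $t\ge t_1=c(n)r_1^{-n}\|u\|_2^2$. Each Whitney cube $Q$ of $O_t$ has a concentric ball $D\supset3Q$ of comparable size and radius at most $r_1$ which is not contained in $O_t$. Thus $[u]^2_{\Lambda_1D}\le t$, and $Q\cap O_{\Gamma t}\subset\{\mathcal M(|u|^21_D)>\Gamma t\}$ for $\Gamma\ge\Gamma(n)$. If $\mathcal M|F|^2\le\eta^2t$ somewhere in $Q$, the maximal theorem in $L^1$ and in $L^{q/2}$ gives $|Q\cap O_{\Gamma t}|\le c(\eta^2\Gamma^{-1}+\Gamma^{-q/2})|Q|$. Summing over $Q$,
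\[
|O_{\Gamma t}|\le c(\eta^2\Gamma^{-1}+\Gamma^{-q/2})|O_t|+|\{\mathcal M|F|^2>\eta^2t\}| .
\]
Choose $\Gamma$ and then $\eta$ so that the factor in front of $|O_t|$ is at most $\frac12\Gamma^{-p_0/2}$. Multiply by $t^{p/2-1}$, integrate over $(t_1,t_2)$, absorb, and let $t_2\to\infty$. The range $t<\Gamma t_1$ is controlled by $|O_t|\le c\|u\|_2^2/t$.
\end{proof}

\subsection{Estimates for the model operator}
We call $h\in L^2(D)$ \emph{$M$-harmonic in $D$ relative to $\Omega$} if it is closed in $D$, vanishes outside $\Omega$, and satisfies $\delta(Mh)=0$ in $\Omega\cap D$. Suppose that $M$ is coercive on $E(\Omega\cap D)$ and that $h=d\alpha$ on the support of a cut-off $\zeta$. Suppose also that $d(\zeta\alpha)$ and $d(\zeta^2\alpha)$ lie in $E(\Omega\cap D)$. From $(Mh,d(\zeta^2\alpha))=0$ we get
\[
(Md(\zeta\alpha),d(\zeta\alpha))\le c\|d\zeta\wedge\alpha\|_2\big(\|\zeta h\|_2+\|d\zeta\wedge\alpha\|_2\big).
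\]
Since $d(\zeta\alpha)=\zeta h+d\zeta\wedge\alpha$, this gives the Caccioppoli inequality
\begin{equation}\label{cacc}
\|\zeta h\|_2\le c\|d\zeta\wedge\alpha\|_2 .
\end{equation}
For a Legendre-Hadamard matrix $M$ we put
\[
\mathcal N_M\xi=e_n\ip(e_n\wedge\xi)+e_n\wedge(e_n\ip M\xi).
\]
In the splitting $\xi=\xi'+e_n\wedge\xi''$ this map is triangular. Its diagonal blocks are the identity and a matrix with coercivity constant $\kappa$, so $|\mathcal N_M^{-1}|\le c(\kappa)$. For fixed $i<n$ we write
\[
\Delta_su=s^{-1}\big(u(\cdot+se_i)-u\big),\qquad \mathcal A_su=\int_0^1u(\cdot+tse_i)\,dt,
\]
so that $\Delta_s=\partial_i\mathcal A_s$.

\begin{lemma}\label{model}
Let $H$ be $\R^n$ or $\{x_n>a\}$. Let $\bar M=\bar M(x_n)$ be either Legendre, or constant and Legendre-Hadamard. If $h$ is $\bar M$-harmonic in $D=D_r(x_0)$ relative to $H$, then $\sup_{D/2}|h|\le c[h]_D$. If $\bar M$ is constant, then also $r\sup_{H\cap D/2}|\nabla h|\le c[h]_D$. Here $c=c(n,\kappa)$.
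\end{lemma}
\begin{proof}
Let $r=1$. In both cases $\bar M$ is coercive on $E(\R^n)$. By \eqref{cartan}, $\Delta_sh=d(e_i\ip\mathcal A_sh)$, and this form is again harmonic in a smaller ball. Its potential vanishes outside $H$. After multiplication by a cut-off, the potential can therefore be approximated in $W^{d,2}$ by forms in $C_c^\infty(H\cap D)$, by translation and mollification. So \eqref{cacc} applies. By iteration, all derivatives of $h$ in $x'=(x_1,\dots,x_{n-1})$ are bounded in $L^2(\frac34D)$ by constant multiples of $[h]_D$. In $H\cap D$ we have
\[
\partial_n(e_n\wedge h)=-\sum_{i<n}e_i\wedge\partial_ih,\qquad \partial_n(e_n\ip\bar Mh)=-\sum_{i<n}e_i\ip\bar M\partial_ih .
\]
Hence all $x'$-derivatives of $\mathcal N_{\bar M}h$ and of $\partial_n(\mathcal N_{\bar M}h)$ are bounded in $L^2(H\cap\frac34D)$. Each point of $H\cap\frac12D$ lies on the bottom face of a cube of fixed size in $H\cap\frac34D$. Sobolev's embedding in $x'$ and then in $x_n$ bounds $\mathcal N_{\bar M}h$, and hence $h$, at that point. If $\bar M$ is constant, we apply this bound to $\partial_ih$ for $i<n$ and read off $\partial_nh$ from the displayed equations.
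\end{proof}

\subsection{$L^p$ estimates}
\begin{theorem}\label{CZ}
Assume one of the following.
\begin{itemize}
\item[(a)] $\Omega$ is collared, $M$ is locally coercive, and $p_0=p_0(n,\kappa,L)>2$ is close enough to $2$.
\item[(b)] $2<p_0<\infty$ is arbitrary, and $(L_\eps)$ or $(LH_\eps)$ holds with $\eps=\eps(n,\kappa,p_0)$ small enough.
\end{itemize}
Let $2\le p\le p_0$ and $F\in L^p$. If $u\in W_T^{d,2}$ satisfies $du=0$ and $\delta(Mu-F)=0$ in $\Omega$, then $\|u\|_p\le c(\|F\|_p+\|u\|_2)$.
\end{theorem}
\begin{proof}
We may assume that $u$ has positive degree, since otherwise $u=0$. In case (b) too, $\Omega$ is collared and $M$ is locally coercive. All balls below are small. The constants in Steps 1 and 2 depend only on $n,\kappa,L$.

\step{1}{Higher integrability} Let $h$ be $M$-harmonic in $\Lambda D$ relative to $\Omega$, and let $q=2n/(n+1)$. By \eqref{cacc}, Lemma \ref{pot} and Sobolev's inequality,
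\[
[h]_{D/2}\le cr^{-1}[\alpha]_D\le c[h]_{q,\Lambda D}.
\]
Gehring's lemma (see \cite{GM}) gives $p_1>2$ such that
\begin{equation}\label{geh}
[h]_{p_1,D}\le c[h]_{2D}\qquad\text{whenever $h$ is $M$-harmonic in $2D$.}
\end{equation}

\step{2}{Comparison} Assume (b), and put $\beta=\frac12-\frac1{p_1}$ and $\Lambda_1=40\Lambda+4$. We claim that if $h$ is $M$-harmonic in $\Lambda_1D$ and $[h]_{\Lambda_1D}=1$, there is $\bar h$ with
\begin{equation}\label{comp}
\sup_D|\bar h|\le c,\qquad [h-\bar h]_D\le c\eps^\beta .
\end{equation}
This is trivial if $D$ misses $\Omega$. Suppose next that $4D$ meets $\partial\Omega$. After a similarity, $0\in\partial\Omega\cap4D$, $D$ has radius $1/20$, and \eqref{flat} and \eqref{osc} hold on $D_1$ with $e=e_n$. By \eqref{geh} and Lemma \ref{pot}, $h=d\alpha$ in $D_1$ with $\|\nabla\alpha\|_{p_1}\le c$. Moreover $\alpha=0$ on $D_1\cap\{x_n<-\eps\}$.

Let $\chi(x_n)$ vanish for $x_n\le\eps$, equal $1$ for $x_n\ge2\eps$, and be affine in between. Put $h_1=d(\chi\alpha)$. Poincar\'e's inequality on vertical segments and H\"older's inequality give
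\[
\|h-h_1\|_{L^2(D_{1/2})}\le c\|\nabla\alpha\|_{L^2(D_1\cap\{|x_n|<2\eps\})}\le c\eps^\beta .
\]
The set $U=D_{1/2}\cap\{x_n>\eps\}$ lies in $\Omega$. By the Lax-Milgram theorem there is $w\in E(U)$ such that, for all $\phi\in C_c^\infty(U)$,
\[
(\bar Mw,d\phi)=(\bar Mh_1,d\phi)=\big(\bar M(h_1-h)+(\bar M-M)h,\,d\phi\big).
\]
By \eqref{osc} and \eqref{geh}, $\|w\|_2\le c\eps^\beta$. The form $\bar h=h_1-w$ is $\bar M$-harmonic in $D_{1/2}$ relative to $\{x_n>\eps\}$. Since $D\subset D_{1/4}$, Lemma \ref{model} gives \eqref{comp}. Finally, if $4D\subset\Omega$, we argue in the same way with $U=2D$, $h_1=h$ and $H=\R^n$.

\step{3}{Conclusion} Given $D$, choose $w\in E(\Omega\cap\Lambda_1D)$ with $\delta(Mw-F)=0$ in $\Omega\cap\Lambda_1D$. Then $[w]_{\Lambda_1D}\le c[F]_{\Lambda_1D}$, and $h=u-w$ is $M$-harmonic in $\Lambda_1D$. In case (a) we apply Lemma \ref{real} with $u_1=w$, $u_2=h$ and $p_0<q=p_1$. In case (b) we apply it with $u_1=w+h-\bar h$, $u_2=\bar h$ and $q=p_0+1$, taking $\eps$ so small that $c\eps^\beta\le\eta$.
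\end{proof}

\section{First order div-curl type systems}
\subsection{$L^p$ theory}
Let $I=(p_0',p_0)$. We call an operator \emph{bounded} if it is bounded on $L^p$ for all $p\in I$. We call it \emph{smoothing} if, in addition, it is compact on these spaces and maps $L^p$ to $L^q$ whenever $p,q\in I$ and $1/q\ge1/p-1/n$. Smoothing operators form a two-sided ideal among the bounded ones. By their kernel bounds, $R_\tau$, $S_\tau$ and their transposes are smoothing. Finite iteration gives the following principle for smoothing $K$ and $p,q\in I$:
\begin{equation}\label{boot}
u\in L^q\ \text{ and }\ u-Ku\in L^p\quad\Longrightarrow\quad u\in L^p .
\end{equation}

\begin{theorem}\label{rep}
Assume (a) or (b) of Theorem \ref{CZ}, with $p_0-2$ in (a) and $\eps$ in (b) suitably decreased. In the normal case assume that $M$ is Legendre in (a) and satisfies $(L_\eps)$ in (b). Then there are a bounded operator $Q$ and smoothing operators $K_1,K_2,K_3$ such that
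\[
u=QF+K_1u+K_2du+K_3\delta v
\]
whenever $p\in I$, $u\in\W_d^p$, $F\in L^p$ and $v=Mu-F\in\W_\delta^p$.
\end{theorem}
\begin{remark}
With $F=0$, we see that $\{u\in\W_d^2:Mu\in\W_\delta^2\}$ embeds compactly in $L^2$ on every collared domain. This is the selection theorem of Weck \cite{Weck}, proved by Picard \cite{Pic} for weakly Lipschitz domains. Certain cusps, which we do not cover, are treated in \cite{Wit}.
\end{remark}
\begin{proof}
\step{1}{Tangential case} Fix $\tau$ and drop it from the notation. Let $Z$ be the space of closed forms in $W_T^{d,2}$, and let $J=R^*R+S^*S$. For $w\in Z$ we have $w=dRw+Sw$, so Lemma \ref{gar} gives
\[
(Mw,w)\ge\tfrac\kappa8\|w\|_2^2-\mu(Jw,w)
\]
for some $\mu>0$. Thus $\widetilde M=M+\mu J$ is coercive on $Z$. For $F\in L^2$, let $PF\in Z$ be defined by $\widetilde MPF-F\perp Z$. Then $\delta(MPF-F+\mu JPF)=0$. Since $J$ is smoothing, finitely many applications of Theorem \ref{CZ} show that $P$ is bounded on $L^p$ for $2\le p<p_0$. The adjoint $P^*$ is the corresponding operator for $M^T$. Hence $P$ and $P^*$ are bounded for all $p\in I$.

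If $w\in W_T^{d,p}$ is closed, then $P\widetilde Mw=w$. Indeed, this holds on $Z$, and $w$ is a limit in $L^p$ of elements of $Z$ by Lemma \ref{hom}(a). If $\psi\in W^{\delta,p}$, then $P\delta\psi=0$, because for $g\in C_c^\infty$ the form $P^*g$ is closed and lies in $W_T^{d,p'}$. We apply these two facts to $w=u-Rdu-Su=dRu$ and $\psi=R^*v$. Using $Mu=F+v$ and \eqref{transp}, we obtain
\[
u=(\mathbf I-P\widetilde M)(Rdu+Su)+\mu PJu+P(F-R^*\delta v+S^*v).
\]
Substituting $v=Mu-F$ in the last term gives the claim.

\step{2}{Normal case} Put $\hat M=*M^{-1}*^{-1}$ and $\hat F=-*M^{-1}F$. Then
\begin{equation}\label{dual}
*v\in W_T^{d,p}\qquad\text{and}\qquad\hat M(*v)-\hat F=*u\in W^{\delta,p}.
\end{equation}
The field $\hat M$ satisfies the same hypotheses as $M$, with $\kappa^3$ and $\eps/\kappa^2$ in place of $\kappa$ and $\eps$. Step 1 represents $v$, and hence $u=M^{-1}(v+F)$, in the required form.
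\end{proof}

\subsection{Sobolev and Schauder estimates}
Let $1<p<\infty$ and $0<\gamma<1$. From now on $X^m$ denotes $W^{m,p}(\Omega)$, respectively $C^{m,\gamma}(\overline\Omega)$, and $X^{-1}=\{0\}$.
\begin{definition}
For $m\ge1$, a field is \textbf{$W^{m,p}$-regular} if it lies in $W^{m,s}$ for some finite $s\ge p$ with $ms>n$. The boundary is $W^{m,p}$-regular if $\Omega$ is locally the epigraph of a function of class $W^{m+1-1/s,s}$ for such an $s$. For $m=0$ we require a field in $C(\overline\Omega)$ and a $C^1$ boundary. For $m\geq0$, \textbf{$C^{m,\gamma}$-regular} means of class $C^{m,\gamma}$ for a field and $C^{m+1,\gamma}$ for the boundary.
\end{definition}
We use the following standard facts. The $X^m$-regular functions are continuous and $X^{m-1}$-regular. They multiply $X^m$ into itself, and are stable under products and composition with smooth functions. An $X^m$-regular boundary is locally flattened by a $C^1$ diffeomorphism $\Psi$ whose differential is $X^m$-regular. One may take $\Psi(x)=(x',Cx_n+\tilde\varphi(x))$, where $C$ is large and $\tilde\varphi$ is an extension of the graph function, given in the Sobolev case by the trace theorem. Composition with $\Psi^{\pm1}$ preserves $X^m$-regularity and the spaces $X^j$ for $j\le m+1$.

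\begin{theorem}\label{high}
Let $m\ge0$, and let $M$ and $\partial\Omega$ be $X^m$-regular. Let $M$ be Legendre-Hadamard in the tangential case and Legendre in the normal case. Suppose that $1<q<\infty$, $u\in\W_d^q$, $F\in X^m$ and $v=Mu-F\in\W_\delta^q$. If $du$ and $\delta v$ lie in $X^{m-1}$, then $u\in X^m$.
\end{theorem}
\begin{proof}
By \eqref{dual} it suffices to treat the tangential case. Theorem \ref{rep} is available with $p_0$ arbitrarily large. The substitution $u\mapsto\Psi^*u$, $*v\mapsto\Psi^*(*v)$, $*F\mapsto\Psi^*(*F)$ preserves the form of the system. It replaces $M$ by the field $\hat M$ with $\langle\hat M\Psi^*\xi;\Psi^*\xi'\rangle=\det D\Psi\,\langle(M\circ\Psi)\xi;\xi'\rangle$, which is again $X^m$-regular and Legendre-Hadamard. So we may flatten the boundary locally.

\step{1}{The case $m=0$} The Sobolev statement follows from Theorem \ref{rep} and \eqref{boot}. In the H\"older case we thus know that $u\in L^t$ for all $t<\infty$, and we use Campanato's method. After flattening, let $D=D_r(x_0)$ either lie in $H=\{x_n>0\}$ or be centred on $\partial H$. Let $\mathcal E(D)=\min_\xi\int_{D\cap H}|u-\xi|^2$, where $\xi$ runs over constant forms, subject to $e_n\wedge\xi=0$ in the second case. Put $\bar M=M(x_0)$ and define $w\in E(D\cap H)$ by
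\[
(\bar Mw,d\phi)=\big((\bar M-M)u+F-F(x_0),\,d\phi\big),\qquad\phi\in C_c^\infty(D\cap H).
\]
For the minimizing $\xi$, the form $h=u-w-\xi1_H$ is $\bar M$-harmonic in $D$ relative to $H$. By Lemma \ref{model} it is Lipschitz in $H\cap\frac12D$. If $x_0\in\partial H$, then $e_n\wedge h(x_0)=0$, because $h$ is closed across $\partial H$. Hence, for $0<\vartheta<1$,
\[
\mathcal E(\vartheta D)\le c\vartheta^{n+2}\mathcal E(D)+cr^{2\gamma}\Big(r^n+\int_{D\cap H}|u|^2\Big).
\]
The last integral is $O(r^{n-\gamma})$. The iteration lemma \cite[Lemma 5.13]{GM} and Campanato's theorem give $u\in C^{0,\gamma/2}$. The integral is then $O(r^n)$, and the same argument gives $u\in C^{0,\gamma}$.

\step{2}{Reduction for $m\ge1$} We argue by induction on $m$, first in the Sobolev case for all $p$ and then in the H\"older case. In the Sobolev case, let $a=np/(n-p)$ if $p<n$, and let $a$ be any large finite number otherwise. Then $u\in W^{m-1,a}$. For $m=1$ this follows from Theorem \ref{rep} and \eqref{boot}. For $m\ge2$ it follows from the induction hypothesis, since $M$ and $\partial\Omega$ are $W^{m-1,a}$-regular by Sobolev's embedding. In the H\"older case, the Sobolev case with large $p$ gives $u\in C^{m-1,\gamma}$.

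In both cases $u,v\in X^{m-1}$, so the hypotheses survive multiplication of $u$, $v$ and $F$ by a cut-off. After flattening, we may assume that $\Omega$ is a smooth domain with $D_1\cap H\subset\Omega\subset H$ and that $u,v,F$ are supported in $D_{1/2}$. Interior pieces are treated in the same way, with $\Omega$ a ball.

\step{3}{Tangential derivatives} Fix $i<n$. By \eqref{cartan}, the form
\[
w_s=\Delta_su-e_i\ip\mathcal A_sdu=d(e_i\ip\mathcal A_su)
\]
is closed in $\R^n$, and $\Delta_sv-e_i\wedge\mathcal A_s\delta v$ is coclosed in $\Omega$. The latter form equals $Mw_s-F_s$, where
\[
F_s=\Delta_sF-(\Delta_sM)u(\cdot+se_i)-M(e_i\ip\mathcal A_sdu)+e_i\wedge\mathcal A_s\delta v .
\]
Now $\nabla M\in L^t$ for some $t>n$, and $u\in L^{n/(n-1)}$. So $F_s$ is bounded in $L^b$ for some $b>1$, which we take close to $1$. By Theorem \ref{rep}, $w_s=QF_s+K_1w_s$. Compactness of $K_1$ gives
\[
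\|K_1w_s\|_b\le\tfrac12\|w_s\|_b+c\|w_s\|_{W^{-1,b}}\le\tfrac12\|w_s\|_b+c\|u\|_b .
\]
Thus $w_s$ is bounded in $L^b$. In the limit, $w=\partial_iu-e_i\ip du$ is a closed form in $W_T^{d,b}$ with $\delta(Mw-F_0)=0$, where
\[
F_0=\partial_iF-(\partial_iM)u-M(e_i\ip du)+e_i\wedge\delta v .
\]

We claim that $(\partial_iM)u\in X^{m-1}$. This is clear in the H\"older case. In the Sobolev case let $M\in W^{m,s}$ as in the definition. It suffices to bound the products $\nabla^jM\,\nabla^{m-j}u$ for $1\le j\le m$, whose factors lie in $W^{m-j,s}$ and $W^{j-1,a}$. If $p<n$, the reciprocal Sobolev exponents of the factors are $\frac1s-\frac{m-j}n\le\frac1p$ and $\frac1p-\frac jn<\frac1p$. Their sum is less than $\frac1p$ because $ms>n$, so the product lies in $L^p$. If $p\ge n$, all factors lie in every $L^a$, except for $\nabla^mM\in L^s$, which multiplies $u$. This suffices if $s>p$ or if $u$ is bounded, and $u$ is bounded when $m\ge2$. In the remaining case $m=1$, $s=p>n$, we first carry out Steps 3 and 4 with an exponent in $(n,p)$, which shows that $u$ is bounded.

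Hence $F_0\in X^{m-1}$. The induction hypothesis gives $w\in X^{m-1}$, so $\partial_iu$ and $\partial_iv$ lie in $X^{m-1}$.

\step{4}{Normal derivative} We have
\[
\partial_n(e_n\wedge u)=du-\sum_{i<n}e_i\wedge\partial_iu,\qquad\partial_n(e_n\ip v)=\delta v-\sum_{i<n}e_i\ip\partial_iv .
\]
Thus $e_n\wedge u$ and $e_n\ip Mu$ lie in $X^m$, and so does $\mathcal N_Mu$. Since $\mathcal N_M^{-1}$ is $X^m$-regular, $u\in X^m$.
\end{proof}

\section{Second order Hodge type systems}
Let $1\le k\le n-1$, and let $A$ act on $(k+1)$-forms and $B$ on $k$-forms. We allow data in divergence form and consider
\begin{equation}\label{sys}
\delta z+B^Tdy=\lambda B\omega+f,\qquad z=Ad\omega-F,\qquad y=\delta(B\omega)-G .
\end{equation}
We call $\omega$ an \emph{$L^p$ solution} if \eqref{sys} holds with $\omega,y\in\W_d^p$ and $B\omega,z\in\W_\delta^p$. For $F=G=0$ this is \eqref{PT} in the tangential case and \eqref{PN} in the normal case.

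\subsection{Rough domains and coefficients}
\begin{theorem}\label{main1}
Assume one of the following.
\begin{itemize}
\item[(a)] $\Omega$ is collared and $B$ is Legendre. $A$ is Legendre or, in the tangential case, locally coercive. The number $p_0=p_0(n,\kappa,L)>2$ is close enough to $2$.
\item[(b)] $2<p_0<\infty$ is arbitrary and $\eps=\eps(n,\kappa,p_0)$ is small enough. $B$ satisfies $(L_\eps)$. $A$ satisfies $(L_\eps)$ or, in the tangential case, $(LH_\eps)$.
\end{itemize}
Then there is a set $\sigma\subset\R$, bounded above and without finite limit points, such that the following holds for all $p,q\in(p_0',p_0)$.
\begin{enumerate}
\item With zero data, \eqref{sys} has a non-trivial $L^p$ solution if and only if $\lambda\in\sigma$. The space of these solutions is finite-dimensional and independent of $p$.
\item If $\lambda\notin\sigma$ and $f,F,G\in L^p$, there is a unique $L^p$ solution, and
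\[
\|\omega\|_p+\|d\omega\|_p+\|\delta(B\omega)\|_p+\|\delta z\|_p+\|dy\|_p\le c\big(\|f\|_p+\|F\|_p+\|G\|_p\big).
\]
\item For any $\lambda$, an $L^q$ solution with data in $L^p$ is an $L^p$ solution. If $\omega$ is an $L^p$ solution with $F=G=0$, then $\omega$, $d\omega$ and $\delta(B\omega)$ lie in $L^q$ whenever $1/q\ge1/p-1/n$.
\end{enumerate}
\end{theorem}
\begin{remark}
(i) On a $C^1$ domain with Legendre coefficients in VMO, the theorem holds for all $1<p<\infty$.

(ii) The dependence of $\eps$ on $p_0$ cannot be removed. Near the vertex of a planar sector of angle $\theta>\pi$, let $\omega=d(\zeta|x|^{\pi/\theta}\sin(\pi\arg x/\theta))$ with a radial cut-off $\zeta$. This is an $L^2$ solution of \eqref{PT} with $A=B=\mathbf I$, $\lambda=0$ and bounded $f$. It is not in $L^p$ for $p\ge2\theta/(\theta-\pi)$.

(iii) The Legendre-Hadamard condition does not suffice in the normal case. On the unit ball of $\R^4=\mathbb C^2$, take $k=1$, $B=\mathbf I$ and $A=\mathbf I-*$. For every holomorphic polynomial $g$, the form $\operatorname{Re}(g\,dz_1\wedge dz_2)$ is closed and self-dual. It has a primitive $\omega$ with $\delta\omega=0$ and $\nu\ip\omega=0$. As $Ad\omega=0$, the eigenvalue $0$ has infinite multiplicity.
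\end{remark}
\begin{proof}
Let $V^p=\{\omega\in\W_d^p:B\omega\in\W_\delta^p\}$, with its graph norm.

\step{1}{Existence in $L^2$} We look for $\omega\in V^2$ such that
\begin{equation}\label{weak}
(z,d\phi)+(y,\delta(B\phi))+(g,\phi)=0\qquad\text{for all }\phi\in V^2,
\end{equation}
where $g=\lambda B\omega+f$ and $y,z$ are as in \eqref{sys}. The underlying bilinear form is coercive for large $\lambda$, by Lemma \ref{gar} or the Legendre condition. By Theorem \ref{rep}, $V^2$ embeds compactly in $L^2$. The Riesz-Schauder theory now yields $\sigma$, and statements 1 and 2 for \eqref{weak}.

Every $L^2$ solution satisfies \eqref{weak}, by integration by parts. The converse needs an argument, because $V^2$ need not contain $C_c^\infty(\Omega)$. Let $Z$ be the space of closed $k$-forms in $\W_d^2$. Forms orthogonal to $Z$ are coclosed elements of $\W_\delta^2$. For $\psi\in L^2$, define $P\psi\in Z$ by $BP\psi-\psi\perp Z$. If $\psi\in\W_\delta^2$, then $\phi=P\psi$ lies in $V^2$, with $d\phi=0$ and $\delta(B\phi)=\delta\psi$. So \eqref{weak} gives $(y,\delta\psi)=-(P^*g,\psi)$, which means that $y\in\W_d^2$ and $dy=P^*g$. If $\xi\in\W_d^2$, then $\phi=\xi-PB\xi$ lies in $V^2$, with $d\phi=d\xi$ and $\delta(B\phi)=0$. So $(z,d\xi)=-(g-B^TP^*g,\xi)$, which means that $z\in\W_\delta^2$ and $\delta z=g-B^Tdy$.

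\step{2}{Other exponents} An $L^q$ solution gives rise to four first order systems of the type considered in Theorem \ref{rep}, with the following entries:
\[
\begin{array}{c|cccc}
&u&M&\text{datum}&v\\ \hline
\mathrm{(S1)}&\omega&B&0&B\omega\\
\mathrm{(S2)}&d\omega&A&F&z\\
\mathrm{(S3)}&y&\mathbf I&-G&\delta(B\omega)\\
\mathrm{(S4)}&dy&B^T&\lambda B\omega+f&-\delta z
\end{array}
\]
Put $\mathbf u=(\omega,d\omega,y,dy,\delta z)$. We apply Theorem \ref{rep} to each row and use $\delta z=\lambda B\omega+f-B^Tdy$. We then replace $\omega$, in the terms containing $\lambda B\omega$, by its representation from (S1). The result is
\[
\mathbf u=\mathbf Q(f,F,G)+\mathbf K\mathbf u,
\]
with $\mathbf Q$ bounded and $\mathbf K$ smoothing. When $F=G=0$, the first three components of $\mathbf u$ are given by smoothing operators applied to $\mathbf u$. With \eqref{boot} this proves statement 3, and statement 1 follows from Step 1.

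The system \eqref{sys} defines a bounded map $(\omega,y,z)\mapsto(f,F,G)$ from $V^p\times\W_d^p\times\W_\delta^p$ to $(L^p)^3$. By the last display, the norm of $(\omega,y,z)$ is at most $c\|(f,F,G)\|_p+c\|\mathbf K\mathbf u\|_p$. As $\mathbf K$ is compact, the map has closed range. For $\lambda\notin\sigma$ it is injective. Its range contains all bounded data, by Step 1 and statement 3, and is therefore dense. Hence the map is an isomorphism.
\end{proof}

\subsection{Sharp higher regularity}
\begin{theorem}\label{main2}
Let $r\ge0$ be an integer, and let $A$, $B$ and $\partial\Omega$ be $X^{r+1}$-regular. Let $B$ be Legendre. Let $A$ be Legendre-Hadamard in the tangential case and Legendre in the normal case. Then Theorem \ref{main1} holds for all exponents in $(1,\infty)$, and we have the following.
\begin{enumerate}
\item If $f\in X^r$ and $F,G\in X^{r+1}$, then for any $\lambda$ and any $q>1$, every $L^q$ solution satisfies $\omega,d\omega,\delta(B\omega)\in X^{r+1}$.
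\item If moreover $B$ and $\partial\Omega$ are $X^{r+2}$-regular, then $\omega\in X^{r+2}$.
\item Conversely, let $B$ be $X^{r+2}$-regular and let $\lambda\notin\sigma$. Suppose that the solution with $F=G=0$ lies in $X^{r+2}$ for every $f\in C_c^\infty(\Omega)$. Then $\partial\Omega$ is of class $W^{r+3-1/p,p}$, respectively $C^{r+3,\gamma}$.
\end{enumerate}
For $\lambda\notin\sigma$, the norms in statements 1 and 2 are at most $c(\|f\|_{X^r}+\|F\|_{X^{r+1}}+\|G\|_{X^{r+1}})$.
\end{theorem}
\begin{remark}\label{rem2}
(i) The hypotheses of the main theorems of \cite{Sil} imply that $A$ and $\partial\Omega$ are $X^{r+1}$-regular and that $B$ is $X^{r+2}$-regular. Statements 2 and 3 then give the equivalences in the introduction. Boundary data $\omega_0\in X^{r+2}$ are included in statement 2 by subtracting $\omega_0$, which changes $f$ by an element of $X^r$.

(ii) There are $C^{r+2}$ boundaries not of class $W^{r+3-1/p,p}$, and $C^{r+2,\gamma}$ boundaries not of class $C^{r+3,\gamma}$. On such domains, statement 3 shows that the regularity asserted in \cite{Sil} fails, and statement 1 takes its place.

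(iii) If $(r+2)p\le n$, we have shown that $W^{r+3-1/p,p}$ is necessary and that $W^{r+3-1/s,s}$ is sufficient for any $s>n/(r+2)$. We expect the exact condition to be of Sobolev multiplier type, as in the work of Maz'ya and Shaposhnikova \cite{MS} on scalar problems, but we do not prove this.
\end{remark}
\begin{proof}
The coefficients are continuous and the boundary is $C^1$, so Theorem \ref{main1}(b) applies for every $p_0$.

\step{1}{Sufficiency} We have $\omega\in X^0$. In the Sobolev case this is Theorem \ref{main1}. In the H\"older case, $\omega$ is an $L^t$ solution for all $t<\infty$, and Theorem \ref{high} applied to (S1) gives $\omega\in W^{1,t}$. Suppose now that $\omega\in X^j$ with $j\le r$. We apply Theorem \ref{high} to each row of the table. Row (S4) gives $dy\in X^j$, and so $\delta z\in X^j$. Rows (S2) and (S3) then give $d\omega,y\in X^{j+1}$, and (S1) gives $\omega\in X^{j+1}$. This proves statement 1 by induction. One more application to (S1), with $m=r+2$, proves statement 2. The estimates follow from the closed graph theorem.

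\step{2}{Boundary values of solutions} Choose $t>n$ such that $B$ and $\partial\Omega$ are $W^{1,t}$-regular. For $x\in\partial\Omega$ let
\[
\Sigma(x)=\{\xi:\nu\wedge\xi=0\}\qquad\text{or}\qquad\Sigma(x)=\{\xi:\nu\ip B\xi=0\},
\]
in the tangential and the normal case respectively. By Theorem \ref{high}, $V^t$ is the space of $W^{1,t}$ forms with boundary values in $\Sigma$, and it embeds continuously in $C(\overline\Omega)$.

Fix $x_0\in\partial\Omega$. Every element of $\Sigma(x_0)$ is the value at $x_0$ of some $\xi\in V^t$. Indeed, near $x_0$ the field $N=\nabla(\Psi^{-1})_n$ is in $W^{1,t}$ and is a non-zero multiple of $\nu$ on the boundary. We may therefore take a cut-off times $N\wedge\xi_0$, or times $B^{-1}(N\ip\xi_0)$, with $\xi_0$ constant.

Such a $\xi$ solves \eqref{sys} with $y=z=0$ and $(f,F,G)=(-\lambda B\xi,Ad\xi,\delta(B\xi))$. Approximate $F$ and $G$ in $L^t$ by forms $F_j,G_j\in C_c^\infty(\Omega)$. By Theorem \ref{main1}, the corresponding solutions converge to $\xi$ in $V^t$. They also solve the problem with data $(f+\delta F_j+B^TdG_j,0,0)$, whose first entry can in turn be approximated in $L^t$ by forms in $C_c^\infty(\Omega)$. Under the assumption of statement 3, we thus find solutions $\omega_1,\dots,\omega_\ell\in X^{r+2}\cap V^t$ whose values at $x_0$ form a basis of $\Sigma(x_0)$.

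\step{3}{Necessity} By continuity, the $\omega_j(x)$ form a basis of $\Sigma(x)$ at all boundary points near $x_0$. Let $\Theta(x)$ be the orthogonal projection onto the span of the $\omega_j(x)$ in the tangential case, and of the $B(x)\omega_j(x)$ in the normal case. The space $X^{r+2}\cap C(\overline\Omega)$ is stable under composition with smooth functions, by the Gagliardo-Nirenberg inequalities in the Sobolev case. So $\Theta$ belongs to this space near $x_0$.

On the boundary, $\Theta$ or $\mathbf I-\Theta$ equals $\nu\wedge(\nu\ip\cdot)$. Since $1\le k\le n-1$, the products $\nu_i\nu_j$ are linear combinations of the entries of this matrix. If $\partial\Omega$ is the graph of $\varphi$ near $x_0$, then $\partial_i\varphi=-\nu_i\nu_n/\nu_n^2$ is therefore the boundary value of a function in $X^{r+2}$. Composition with $\Psi$ preserves $X^{r+2}$, because $\partial\Omega$ is $X^{r+1}$-regular. Taking traces, we find that $\nabla\varphi$ is of class $W^{r+2-1/p,p}$, respectively $C^{r+2,\gamma}$.
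\end{proof}

\section{Appendix: Collaring the boundary}
\begin{lemma}
If $\Omega$ is $(\eps,r_0)$-Reifenberg flat with $\eps\le\eps(n)$, then it is collared with $L=L(n)$. Every bounded weakly Lipschitz domain is collared.
\end{lemma}
\begin{proof}
For the first claim we move each point to a barycentre of the nearby part of $\Omega$. Let $\psi(z)=(1-|z|)_+$ and
\[
m_0(x,t)=t^{-n}\!\int_\Omega\psi\Big(\frac{y-x}t\Big)dy,\qquad m_1(x,t)=t^{-n}\!\int_\Omega\frac{y-x}t\,\psi\Big(\frac{y-x}t\Big)dy .
\]
These functions are bounded, with gradients $O(1/t)$. So for $c_0=c_0(n)>0$, the map $\Phi_0=x+tm_1/\max\{m_0,c_0\}$ is Lipschitz on $\R^n\times[0,\infty)$, with a constant depending only on $n$.

Let $x\in\Omega$ and $3t\le r_0$. If $\rho(x)\ge t$, then $\Phi_0(x,t)=x$. Otherwise pick $x_0\in\partial\Omega\cap D_t(x)$, take $e$ from \eqref{flat} for $D=D_{3t}(x_0)$, and put $\ell(y)=(y-x_0)\cdot e+3\eps t$. Then $\ell>0$ on $\Omega\cap D$, and $D\cap\{\ell>6\eps t\}\subset\Omega$. On the ball $D_{t/8}(x+te/2)$ we have $\ell\ge3t/8$ and $\psi((y-x)/t)\ge3/8$. For $\eps<1/16$ this ball lies in $\Omega$. Hence $m_0\ge c_0$ for a suitable $c_0$, and $\Phi_0(x,t)$ is a weighted barycentre of $\Omega\cap D_t(x)$. It lies in $D_{2t}(x_0)$ and satisfies $\ell(\Phi_0)\ge2c_1t$ for some $0<c_1(n)<1$. If $6\eps\le c_1$, it follows that $\rho(\Phi_0)\ge c_1t$. Thus $\Phi(x,t)=\Phi_0(x,t/c_1)$ is a collar.

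For the second claim, take finitely many bi-Lipschitz charts $\Psi_j$ on $(-1,1)^n$ in which $\Omega$ corresponds to $\{y_n>0\}$. Take cut-offs $0\le\zeta_j\le1$ such that the images of the interiors of $\{\zeta_j=1\}$ cover $\partial\Omega$. For small $t$, let $\Phi_j(\cdot,t)$ be given by $y\mapsto y+t\zeta_j(y)e_n$ in the chart, and by the identity elsewhere. Each $\Phi_j$ is Lipschitz and moves points by $O(t)$. It satisfies $\rho(\Phi_j(x,t))\ge c\rho(x)$ everywhere, and $\rho(\Phi_j(x,t))\ge ct$ where $\zeta_j=1$. The composition of all the $\Phi_j(\cdot,t)$ is therefore a collar, after rescaling $t$.
\end{proof}

\end{document}
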